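# Frequency-uniform stability and optimal convergence of space–time spline methods for the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Fraschini determined the CFL constant and the penalty threshold for conforming space–time discretizations of the wave equation with maximally smooth splines in time. Their theorem assumes that the system matrices are invertible, and gives polynomial growth of the condition number for each fixed scaled frequency. For every spline degree, we prove invertibility once the number of time steps exceeds a constant independent of the frequency. We also determine the exact order of the condition number, uniformly in the frequency. For the stabilized method, including the threshold penalty, we deduce energy stability and optimal-order error estimates without a CFL condition.

## 1. Introduction

### 1.1 Setting

Fix $p\ge1$, $T>0$ and $h=T/N$. Let $\mathbb S$ be the space of $C^{p-1}$ splines of degree $p$ on $[0,T]$ with knots $jh$. Let $\varphi_0,\dots,\varphi_{N+p-1}$ be its open-knot B-spline basis. Write $\mathbb S_0$ and $\mathbb S_T$ for the subspaces of splines vanishing at $0$ and at $T$, respectively.

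A spatial eigenmode of the wave equation with eigenvalue $\mu>0$ leads to the form
$$a_\mu(u,v)=\int_0^T\bigl(-u'v'+\mu uv+\mu\delta h^{2p}u^{(p)}v^{(p)}\bigr)\,dt,\qquad u\in\mathbb S_0,\ v\in\mathbb S_T,$$
where $\delta\le0$ is a penalty parameter. Put $\rho=\mu h^2$ and
$$K_N(\rho,\delta)=\bigl[h\,a_\mu(\varphi_j,\varphi_{i-1})\bigr]_{i,j=1}^{N+p-1}.$$
We write $\kappa$ for the condition number in any of the norms $\ell^1,\ell^2,\ell^\infty$, with $\kappa=\infty$ for singular matrices. As in [3], a family is *weakly well-conditioned* if its matrices are invertible for large $N$ and $\kappa$ grows at most polynomially.

Define
$$\lambda(k)=\sum_{n=1,3,5,\dots}n^{-k},\qquad d_p=\frac{8\lambda(2p+2)}{\pi^{2p+2}},\qquad \delta_p=-d_p,\qquad \rho_p=\frac{d_{p-1}}{d_p}>\pi^2 .$$
The numbers $\delta_p$ and $\rho_p$ are those of [2].

### 1.2 Previous results

For $p=1$ and $\delta=-1/12$, Steinbach and Zank [10] proved stability and optimal convergence. Fraschini, Loli, Moiola and Sangalli [6] proposed the method for general $p$ and observed both properties numerically. The best result we know for general $p$ is the following.

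**Theorem (Ferrari–Fraschini [2, Theorem 5.10]).** *Assume that $K_N(\rho,\delta)$ is invertible for all $N$ and all $\rho>0$. Then $\{K_N(\rho,\delta)\}_N$ is weakly well-conditioned for every $\rho>0$ if and only if $\delta\le\delta_p$. The family $\{K_N(\rho,0)\}_N$ is weakly well-conditioned if and only if $\rho\le\rho_p$.*

The assumption is verified in [2] only for $p=1$. The theorem also gives no uniformity in $\rho$. Uniformity is needed for the wave equation, where $\rho$ ranges over the whole scaled spectrum of the discrete Laplacian.

The same technique is applied to a first-order formulation in [3], again assuming invertibility. Bogoya, Böttcher, Ferrari, Grudsky and Serra-Capizzano [1] extend the conditioning analysis to selected splines of lower regularity, ignoring the boundary corrections to the Toeplitz structure. They note that a variational proof of stability and optimal convergence for such penalized schemes is still missing [1, §5.2].

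Stability and error estimates are known for other methods. These include $C^0$ elements with a projection [5], and an exponentially weighted spline method whose general error bound loses one order in time [4].

### 1.3 New results

Define the stability margin
$$\sigma=\rho_p-\rho\,(1-\delta/\delta_p).$$
Thus $\sigma=\rho_p-\rho$ if $\delta=0$, and $\sigma\ge\rho_p$ for all $\rho$ if $\delta\le\delta_p$.

**Theorem 1.** *Let $p\ge1$, and let $\delta\le\delta_p$ or $\delta=0$. There are $N_0$ and $C$, depending only on $p$ and $\delta$, such that the following hold for all $N\ge N_0$ and all $\rho>0$ with $\sigma\ge0$.*

**(a)** *$K_N(\rho,\delta)$ is invertible.*

**(b)** *Up to the factors $C^{\pm1}$,*
$$\kappa(K_N(\rho,\delta))\asymp N\min\Bigl\{N,\frac{1+\rho}{\sqrt{\rho\sigma}}\Bigr\}.$$

**(c)** *If $\sigma>0$, every $u\in\mathbb S_0$ satisfies*
$$\|u'\|_\infty+\sqrt\mu\,\|u\|_\infty\le C(1+\sigma^{-1/2})\sup_{0\ne v\in\mathbb S_T}\frac{a_\mu(u,v)}{\|v\|_\infty}.$$

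*For the remaining parameters, the following hold.*

**(d)** *If $\delta\le0$ and $\sigma<0$, then $\kappa(K_N(\rho,\delta))\ge ce^{cN}$ for some $c=c(p,\delta,\rho)>0$.*

**(e)** *If $\delta_p<\delta<0$, then (a)–(c) hold for every $\rho>0$ with $\sigma\ge0$ outside a finite, possibly empty, subset of $(\pi^2,\infty)$. Here $N_0$ and $C$ may also depend on $\rho$.*

In particular, both equivalences of Ferrari and Fraschini hold without their assumption. For fixed $\rho$, the growth in (b) is exactly linear, except at the CFL limit, where it is quadratic.

Now let $\Omega$ be a bounded Lipschitz domain and consider
$$\partial_t^2U-\Delta U=G,\qquad U|_{\partial\Omega}=0,\qquad U(0)=U_0,\quad \partial_tU(0)=U_1 .$$
Let $X\subset H_0^1(\Omega)$ be **any** finite-dimensional space, with Ritz projection $\Pi_x$. Write $(\cdot,\cdot)$ for the $L^2(\Omega)$ product. For space–time functions, $\|\cdot\|_q$ denotes the norm of $L^q(0,T;L^2(\Omega))$. Set
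$$\mathcal A(W,V)=\int_0^T\bigl[-(\partial_tW,\partial_tV)+(\nabla W,\nabla V)+\delta h^{2p}(\nabla\partial_t^pW,\nabla\partial_t^pV)\bigr]dt .$$
The method of [6] seeks $U_h\in X\otimes\mathbb S$ with $U_h(0)=\Pi_xU_0$ and
$$\mathcal A(U_h,V)=\int_0^T(G,V)\,dt+(U_1,V(0))\qquad\text{for all }V\in X\otimes\mathbb S_T .$$

**Theorem 2.** *Let $p\ge1$, $\delta\le\delta_p$ and $N\ge N_0(p,\delta)$.*

**(a)** *With $C=C(p,\delta)$, every $W\in X\otimes\mathbb S_0$ satisfies*
$$\|\partial_tW\|_\infty+\|\nabla W\|_\infty\le C\sup_{0\ne V\in X\otimes\mathbb S_T}\frac{\mathcal A(W,V)}{\|V\|_\infty}.$$
*Hence $U_h$ exists and is unique. If $U_0=0$, then $\|\partial_tU_h\|_\infty+\|\nabla U_h\|_\infty\le C(\|G\|_1+\|U_1\|_{L^2})$.*

**(b)** *Suppose $M=\|\Delta U\|_{W^{p+1,\infty}(0,T;L^2)}<\infty$. Put $\eta=U-\Pi_xU$ and $\varepsilon_x=\|\eta\|_{W^{2,1}(0,T;L^2)}$. With $C=C(p,\delta,T,\Omega)$,*
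$$\begin{aligned}
\|U-U_h\|_\infty&\le C(h^{p+1}M+\varepsilon_x),\\
\|\partial_t(U-U_h)\|_\infty&\le C(h^{p}M+\varepsilon_x),\\
\|\nabla(U-U_h)\|_\infty&\le \|\nabla\eta\|_\infty+C(h^{p+1}M+\varepsilon_x).
\end{aligned}$$

No relation between $h$ and $X$ is required. For spatial elements of degree $r$, smooth solutions and elliptic regularity, the first bound is $O(h^{p+1}+h_x^{r+1})$.

The number $N_0$ comes from a compactness argument, and we do not prove invertibility for every $N<N_0$. However, $\det K_N$ is a polynomial in $\rho$ that is nonzero at $\rho=0$, as one sees by testing with $u-u(T)$. So in the setting of Theorem 1(a), at most finitely many pairs $(N,\rho)$ with $N\ge1$ and $\sigma\ge0$ are singular.

The proof follows the normal-mode approach to difference schemes [8]. The main new step is Proposition 5, which verifies the boundary (Lopatinskii) condition for all $p$, including the limits $\rho=0$ and $\rho=\infty$. We freely use standard spline facts: local linear independence and $L^\infty$-stability of B-splines, inverse inequalities, and approximation estimates.

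## 2. The interior symbol

In Sections 2–4 we rescale time so that the knots are the integers. Then $a_\mu$ becomes $h^{-1}(1+\rho)\,\mathfrak a$, where
$$\mathfrak a(u,v)=\int\bigl(\alpha uv-\beta u'v'-\gamma u^{(p)}v^{(p)}\bigr),\qquad(\alpha,\beta,\gamma)=\frac{(\rho,\,1,\,\rho|\delta|)}{1+\rho}.$$
Fix $\delta$. Let $J=\{\rho\ge0:\sigma\ge0\}$, with $\infty$ adjoined if $\delta\le\delta_p$. This set is compact, and $\alpha,\beta,\gamma$ are continuous on it.

Since $3^k(\lambda(k)-1)$ decreases in $k$ and $\lambda(4)=\pi^4/96$, we have
$$\lambda(k)-1\le1.2\cdot3^{-k}\qquad(k\ge4).\tag{1}$$

Define polynomials $m_q$, which are transformed Euler–Frobenius polynomials, by
$$\sum_{q\ge0}m_q(w)\,t^{2q+1}=\frac{\sin t}{1-w\sin^2(t/2)}.\tag{2}$$
The polynomial $m_q$ has degree $q$ and leading coefficient $4^{-q}$. In particular,
$$m_0=1,\qquad m_2=\frac{w^2-w}{16}+\frac1{120},\qquad m_3=\frac{w^3}{64}-\frac{w^2}{48}+\frac w{160}-\frac1{5040}.$$

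Put $\xi_n=\theta+2\pi n$ and $s=2-2\cos\theta$. The partial fraction expansion
$$\sum_{n\in\mathbb Z}\frac{t}{\xi_n^2-t^2}=\frac{\sin t}{2(\cos t-\cos\theta)}\tag{3}$$
gives, for complex $\theta\notin2\pi\mathbb Z$,
$$m_q(4/s)=s\sum_{n\in\mathbb Z}\xi_n^{-2q-2}.\tag{4}$$
Taking $\theta=\pi$ gives $m_q(1)=d_q$.

Let $B_j$ be the cardinal B-spline of degree $p$ supported on $[j,j+p+1]$. Poisson summation and (4) give, as in [2, Proposition 5.1],
$$\sum_j\mathfrak a(B_j,B_0)e^{ij\theta}=f(s):=s^pF(4/s),\qquad F=\alpha m_p-\beta m_{p-1}-\gamma .$$
Let $S$ be the shift, $(Sc)_j=c_{j+1}$, and put $\mathcal T=f(2-S-S^{-1})$. Then $\mathfrak a(\sum_i c_iB_i,B_j)=(\mathcal Tc)_j$ whenever the interval of integration contains the support of $B_j$. Note that
$$f(0)=\alpha,\qquad F(1)=-d_p\,\sigma/(1+\rho).\tag{5}$$

The monotonicity in the next lemma appears in the proof of [2, Lemma 5.9] for $w>1$. We also need it at $w=1$, and give a direct proof.

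**Lemma 3.** *We have $\pi^2m_p'(1)-m_{p-1}'(1)\ge128p\,\pi^{-2p-2}$. On $[1,\infty)$ we have $m_p>0$ and $(F/m_p)'>0$.*

*Proof.* Put $\tau=\tan(t/2)$. The right side of (2) equals $\sum_{k\ge0}2\tau^{2k+1}(w-1)^k$. So $m_q$ has nonnegative coefficients in powers of $w-1$.

From $\tau^3=2\tau''-\tau$ we get $m_q'(1)=2(2q+2)(2q+3)d_{q+1}-d_q$. Since $d_{p-1}>\pi^2d_p$, inequality (1) gives
$$\pi^2m_p'(1)-m_{p-1}'(1)\ge\frac8{\pi^{2p+2}}\bigl[2(2p+2)(2p+3)-4p(2p+1)\lambda(2p+2)\bigr]\ge\frac{8(16p+11)}{\pi^{2p+2}}.$$
In particular, $m_p'>0$ on $[1,\infty)$.

Let $\nu_j(n)$ be the $j$th derivative of $\tau^n$ at $t=0$, for $n\ge0$ with $n\equiv j\pmod 2$. Then
$$\nu_{j+1}(n)=\tfrac n2\bigl(\nu_j(n-1)+\nu_j(n+1)\bigr).$$
This recursion is given by a nonnegative bidiagonal matrix, whose $2\times2$ minors are nonnegative. The inequalities
$$\nu_j(n)\nu_{j+2}(n')\ge\nu_j(n')\nu_{j+2}(n)\qquad(n<n')$$
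hold for $j=0$, so by Cauchy–Binet they hold for all $j$.

For $j=2p-1$, they show that $m_{p-1}m_p'-m_{p-1}'m_p$ has nonnegative coefficients in powers of $w-1$. Its value at $1$ is $d_p(\rho_pm_p'(1)-m_{p-1}'(1))>0$. Thus both $m_{p-1}/m_p$ and $1/m_p$ have negative derivative on $[1,\infty)$. Since $(\beta,\gamma)\ne(0,0)$, the claim follows. ∎

Let $\rho\in J$. If $\alpha>0$, Lemma 3 and (5) show that $f$ has exactly one zero in $[0,4]$, and that this zero is simple. The same holds for $\alpha=0$, since then $f=-s^pm_{p-1}(4/s)=-s+O(s^2)$. Write the zero as $s_*=2-2\cos\theta_*$ with $\theta_*\in[0,\pi]$. Then
$$f(s)=(s_*-s)Q(s),\qquad Q>0\text{ on }[0,4].$$

By the Fejér–Riesz theorem, $Q(2-z-z^{-1})$ is a positive multiple of $R(z)R(1/z)$. Here $R$ is real and monic of degree $p-1$, with zeros $z_1,\dots,z_{p-1}$ in the open unit disc. We allow $z_i=0$, which occurs when $\deg Q<p-1$.

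The $z_i$ are the zeros of $z^{p-1}Q(2-z-z^{-1})$ in the disc, and this polynomial has no zeros on the circle. Hence $s_*$, $Q$ and $R$ depend continuously on $\rho\in J$, and analytically near each finite point of $J$. By compactness and (5),
$$s_*\asymp\alpha,\qquad \sin^2\theta_*=\tfrac14s_*(4-s_*)\asymp\frac{\rho\sigma}{(1+\rho)^2}.\tag{6}$$
For $\alpha>0$ the factorization can be written as
$$F(w)=\frac{\alpha}{4^p}(w-w_*)\prod_{i=1}^{p-1}(w-1+k_i^2),\qquad w_*=\frac4{s_*}\ge1,\quad k_i=\frac{1+z_i}{1-z_i},\tag{7}$$
where $\operatorname{Re}k_i>0$.

We also need the sign of the symbol on the negative $z$-axis, which corresponds to $0<w\le1$.

**Lemma 4.** *If $p\ge3$, $0<w\le1$ and $0\le\epsilon\le\pi^{-2}$, then $m_p(w)-\epsilon\,m_{p-1}(w)\le d_p$.*

*Proof.* The expression is affine in $\epsilon$. For $p=3$ it therefore suffices to check $\epsilon=0$ and $\epsilon=1/9$:
$$\begin{aligned}
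960(d_3-m_3)&=(1-w)(1-5w+15w^2)\ge0,\\
8640(d_3-m_3+m_2/9)&=(1-3w)^2(16-15w)+(1-3w+6w^2)>0 .
\end{aligned}$$

Let $p\ge4$ and write $1/w=\cosh^2(\pi\sqrt x/2)$ with $x\ge0$. At $x=3$ this number lies between $58$ and $59$.

*Suppose $x\le3$.* The product formula for $\cosh$ gives
$$1/w=(1+x)^2\prod_{n=3,5,\dots}(1+x/n^2)^2 .$$
The last product is convex in $x$, equals $1$ at $0$, and is less than $4$ at $3$. Hence $1/w\le(1+x)^3$.

Put $\zeta_n=n+i\sqrt x$. By (4) with $\theta=\pi+i\pi\sqrt x$,
$$I_\epsilon:=\frac{\pi^{2p+2}}8(m_p-\epsilon m_{p-1})=\frac1w\operatorname{Re}\sum_{n=1,3,\dots}\frac{1-\epsilon\pi^2\zeta_n^2}{\zeta_n^{2p+2}} .$$
We must show $I_\epsilon\le\lambda(2p+2)$ for $\epsilon=0$ and $\epsilon=\pi^{-2}$. First,
$$I_0\le(1+x)^{-2}+(1+x)^3(\lambda(2p+2)-1).$$
The right side is convex, equals $\lambda(2p+2)$ at $0$, and is less than $1$ at $3$. Second, $|1-\zeta_1^2|^2=x(x+4)\le4x(1+x)$, so
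$$I_{\pi^{-2}}\le\sqrt{\frac{4x}{(1+x)^3}}+64(\lambda(8)+\lambda(10)-2)\le\sqrt{16/27}+0.02<1 .$$

*Suppose $x\ge3$*, so that $w\le1/58$. Expand (2) in powers of $w$, and majorize the Taylor coefficients of $\sin$ by those of $\sinh$. This gives
$$\sum_q\pi^{2q+1}\Bigl|m_q(w)-\frac{(-1)^q}{(2q+1)!}\Bigr|\le\frac{w\sinh\pi\,\sinh^2(\pi/2)}{1-w\sinh^2(\pi/2)}\le\frac{11.6\cdot5.3}{58-5.3}<1.2 .$$
Since $\pi^7/7!+\pi^9/9!<0.7$, we conclude that
$$\pi^{2p+1}\bigl(|m_p|+\pi^{-2}|m_{p-1}|\bigr)<1.9<8/\pi<\pi^{2p+1}d_p .\qquad∎$$

## 3. The boundary condition

In this section $\mathfrak a$ is integrated over $(0,\infty)$, and splines are written as $u=\sum_{j\ge-p}c_jB_j$. Define
$$\mathcal D=\{u:R(S)c=0\},\qquad\mathcal V=\operatorname{span}(B_{-p},\dots,B_{-1}),\qquad\mathcal V_0=\{v\in\mathcal V:v(0)=0\}.$$
Both $\mathcal D$ and $\mathcal V_0$ have dimension $p-1$. Elements of $\mathcal D$ decay exponentially and satisfy $\mathfrak a(u,B_j)=0$ for all $j\ge0$. The condition we need is:

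**(L)** *If $u\in\mathcal D$ and $\mathfrak a(u,v)=0$ for all $v\in\mathcal V_0$, then $u=0$.*

**Proposition 5.** *If $\delta\le\delta_p$ or $\delta=0$, then (L) holds for every $\rho\in J$. For arbitrary $\delta\le0$, it holds for $0\le\rho\le\pi^2$.*

For $p=1$ there is nothing to prove. Let $p\ge2$, and let $u$ satisfy the hypothesis of (L). Then $\mathfrak a(u,v)=0$ for every spline $v$ of polynomial growth with $v(0)=0$. Therefore, for all splines $v$ of polynomial growth,
$$\mathfrak a(u,v)=b\,v(0),\qquad b=\mathfrak a(u,1)=\alpha\int_0^\infty u .\tag{8}$$
We show that $u=0$ by a separate argument in each of three ranges.

### 3.1 The range $\rho\le\pi^2$

For a real, exponentially decaying function $g$ on $(0,\infty)$, put $\hat g(\xi)=\int_0^\infty g(t)e^{-i\xi t}dt$. Expanding the square, and using Parseval's identity, we have
$$[g]_\theta^2:=\int_0^1\Bigl|\sum_{j\ge0}g(j+t)e^{-ij\theta}\Bigr|^2dt=\sum_{k\in\mathbb Z}e^{ik\theta}\int_0^\infty g(t)g(t+|k|)\,dt=\sum_{n\in\mathbb Z}|\hat g(\xi_n)|^2 .$$
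Test (8) with $v=u(\cdot+|k|)$, multiply by $e^{ik\theta}$ and sum over $k$. This gives
$$\beta[u']_\theta^2+\gamma[u^{(p)}]_\theta^2-\alpha[u]_\theta^2+b\sum_{k\in\mathbb Z}u(|k|)e^{ik\theta}=0.\tag{9}$$

The function $Z(t)=\sum_{j\ge0}u(j+t)$ is a polynomial on $[0,1]$. Put $Z_0=(Z(0)+Z(1))/2$. Then $b=\alpha\int_0^1Z$ and $\sum_ku(|k|)=2Z_0$. So (9) at $\theta=0$ reads, with $L^2(0,1)$ norms,
$$\beta\|Z'\|^2-\alpha\|Z-Z_0\|^2+\gamma\|Z^{(p)}\|^2+\alpha Z_0^2=0 .$$

The function $Z-Z_0$ takes opposite values at $0$ and $1$. Wirtinger's inequality gives $\|Z'\|\ge\pi\|Z-Z_0\|$, with equality only if $Z-Z_0$ is a combination of $\cos\pi t$ and $\sin\pi t$. Since $\beta>0$ and $\alpha\le\pi^2\beta$, the polynomial $Z$ is constant.

Hence $u^{(l)}(0)=Z^{(l)}(0)-Z^{(l)}(1)=0$ for $l<p$. So $u$ is a multiple of $B_0$ on $[0,1]$, and $c_{-p}=\dots=c_{-1}=0$. The recurrence $R(S)c=0$ now gives $u=0$.

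### 3.2 The range $\rho\ge\pi^2$ when $\delta\le\delta_p$ or $p=2$

For a real polynomial $P\ne0$ with $P(0)=0$, let $P^\#(z)=\sum_{n\ge1}P(n)z^n$. This extends to a rational function whose only pole is $z=1$.

We have $P^\#(-e^y)=P(\partial_y)\chi(y)$, where $\chi=-e^y/(1+e^y)$. All derivatives of $\chi$ of positive order decay exponentially as $y\to\pm\infty$. If $x^k$ divides $P(x)$, integration by parts therefore gives
$$\int_{\mathbb R}y^lP^\#(-e^y)\,dy=0\qquad(0\le l\le k-2).\tag{10}$$
Consequently **$P^\#$ has at least $k-1$ sign changes on $(-\infty,0)$**. This is a form of the classical argument for the zeros of Euler–Frobenius polynomials.

Put
$$\phi(x)=\phi_0(x)-(-1)^p\gamma x,\qquad\phi_0(x)=\alpha\frac{x^{2p+1}}{(2p+1)!}+\beta\frac{x^{2p-1}}{(2p-1)!}.$$
Comparing $\sum_{n\ge1}z^n\sin nt=\sin t/(z+z^{-1}-2\cos t)$ with (2), we get
$$\phi^\#(z)=(-1)^{p+1}\tfrac w4F(w),\qquad w=\frac4{2-z-z^{-1}}.\tag{11}$$
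For $z=-e^y$ we have $w=\operatorname{sech}^2(y/2)$.

Suppose $u\ne0$. Since $u$ decays, it can be written as
$$u(t)=\sum_{j\ge1}e_j\frac{(j-t)_+^p}{p!},$$
where $(-1)^{p+1}e_j$ is the jump of $u^{(p)}$ at $j$. The sequence $(e_j)_{j\ge1}$ is a finite difference of $c$, so it is annihilated by $R(S)$.

Set $e_0=-\sum_{j\ge1}e_j$ and $E(z)=\sum_{j\ge0}e_jz^{-j}$. Then $RE$ is a nonzero polynomial of degree at most $p-1$ that vanishes at $z=1$. Hence **$E$ has at most $p-2$ negative zeros**.

Test (8) with $(t-k)_+^p/p!$ for integers $k\ge0$, and with $t^l/l!$ for $1\le l\le p-1$. The beta integral gives
$$\sum_{j>k}e_j\phi(j-k)=0\quad(k\ge0),\qquad\sum_{j\ge1}e_j\phi_0^{(p-l)}(j)=0\quad(1\le l\le p-1).\tag{12}$$
Let $P(x)=\sum_{j\ge0}e_j\phi(x+j)$. By (12) and $\sum_{j\ge0}e_j=0$, the polynomial $P$ is divisible by $x^p$.

Multiply the series for $E$ and $\phi^\#$ in the annulus $\max_i|z_i|<|z|<1$. The first part of (12) removes all nonpositive powers of $z$, and we obtain the identity of rational functions
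$$E\,\phi^\#=P^\#.\tag{13}$$
In particular $P\ne0$, and $P^\#$ has at least $p-1$ sign changes on $(-\infty,0)$.

*The case $p\ge3$ and $\delta\le\delta_p$.* Lemma 4 gives
$$F=\alpha\bigl(m_p-\rho^{-1}m_{p-1}-|\delta|\bigr)\le0\quad\text{on }(0,1].$$
By (11), $\phi^\#$ has no sign change on $(-\infty,0)$. By (7), every zero of $R$ in $(-1,0)$ has even multiplicity, so $R$ has no sign change on $(-\infty,0)$ either. Thus $P^\#=(RE)\,\phi^\#/R$ has at most $p-2$ sign changes there, a contradiction.

*The case $p=2$, with any $\delta\le0$.* Here $E$ is a nonzero multiple of $(z-1)/(z-z_1)$. In the variable $k=(1+z)/(1-z)=-\tanh(y/2)$, it is a nonzero multiple of $1/(k-k_1)$, with $k_1>0$. Also $w=1-k^2$ and $dy=-2\,dk/w$. By (7), (11) and (13), identity (10) with $l=0$ becomes
$$\int_{-1}^1(k^2+w_*-1)(k+k_1)\,dk=0 .$$
This integral is positive, a contradiction.

### 3.3 The range $\pi^2<\rho\le\rho_p$ when $\delta=0$ and $p\ge3$

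We show that (9) forces the residual of $u$ to concentrate near the frequency $\pi$ more sharply than the recurrence allows.

Multiply $\mathfrak a$, $F$ and $b$ by $1+\rho$, so that $\alpha=\rho$ and $\beta=1$. Put $x_0=3^{1-p}\le1/9$ and $\omega=\sqrt\rho=\pi+\epsilon$. Since $\rho_p\le\pi^2\lambda(2p)$, inequality (1) gives
$$0<\epsilon\le0.6\,\pi\,9^{-p}\le x_0^2/4.\tag{14}$$
Define
$$r(t)=\rho\int_t^\infty u-u'(t),\qquad\Sigma(\theta)=[r]_\theta^2,\qquad\Sigma_*=\max_\theta\Sigma(\theta).$$
The function $\Sigma$ is even and $2\pi$-periodic, and its mean is $\|r\|^2_{L^2(0,\infty)}$.

**Step 1: $\|r\|_{L^2}^2\le\frac54x_0\Sigma_*$.**

We have $i\xi\hat r(\xi)=(\xi^2-\rho)\hat u(\xi)+b+i\xi u(0)$. Therefore
$$\frac{\xi^2|\hat r(\xi)|^2-\rho|\hat r(\omega)|^2}{\xi^2-\rho}=|\widehat{u'}(\xi)|^2-\rho|\hat u(\xi)|^2+2b\operatorname{Re}\hat u(\xi).$$
Let $\theta=\pi(1-x)$ with $x_0\le x<1$. Then $\xi_0^2<\rho<\xi_n^2$ for all $n\ne0$. Sum the last identity over $\xi=\xi_n$. The right side sums to zero, by (9) and Poisson summation for $u(|t|)$. Using (3), we obtain
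$$\Sigma(\theta)+\rho\sum_n\frac{|\hat r(\xi_n)|^2}{\xi_n^2-\rho}=\frac{\omega\sin\epsilon}{2(\cos\epsilon-\cos\pi x)}\,|\hat r(\omega)|^2.\tag{15}$$

We claim that the sum on the left is nonnegative. Integration by parts gives $\mathfrak a(u,v)=bv(0)+\int rv'$. So by (8), $r$ is orthogonal to every bounded spline of degree $p-1$. One such spline is $\sum_n\xi_n^{-p}e^{-i\xi_nt}$, and hence
$$\sum_n\xi_n^{-p}\,\hat r(\xi_n)=0.$$
By Cauchy–Schwarz, the claim follows once we show
$$\sum_{n\ne0}(\xi_n^2-\rho)(\theta/\xi_n)^{2p}\le\rho-\theta^2.$$
It suffices to prove this with $\rho$ replaced by $\pi^2$. The numbers $|\xi_n|/\pi$ for $n\ne0$ are $1+x,\ 3\pm x,\ 5\pm x,\dots$, and $(1-x)/(j\pm x)\le1/j$. After division by $\pi^2$, the left side is thus at most
$$x(2+x)\Bigl(\frac{1-x}{1+x}\Bigr)^{6}+2(\lambda(2p-2)-1)\le\frac{x(2+x)}{1+12x}+2.4x_0^2 .$$
The right side becomes $x(2-x)$, and
$$x(2-x)-\frac{x(2+x)}{1+12x}=\frac{x^2(22-12x)}{1+12x}\ge\frac{10x_0^2}{1+12x_0}>4x_0^2 .$$
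This proves the claim.

Next, $\cos\epsilon-\cos\pi x\ge2x^2-\epsilon^2/2\ge1.9x^2$. So (14) and (15) give $\Sigma(\theta)\le\Sigma_*x_0^2/(4x^2)$. Integrating over $x\in(0,1)$, and using $\Sigma\le\Sigma_*$ for $x<x_0$, proves Step 1.

**Step 2: $\Sigma_*\le\bigl(p-2+(\pi/2)^p\bigr)\|r\|_{L^2}^2$.**

Since $\gamma=0$, the polynomial $\phi$ is divisible by $x^{2p-1}$. By (10), the even function $\phi^\#(-e^y)$ has at least $2p-2$ sign changes. So $F$ has $p-1$ distinct zeros in $(0,1)$. By (7), every $k_i$ lies in $(0,1)$, and every $z_i$ lies in $(-1,0)$.

For fixed $t\in(0,1)$, the sequence $r(j+t)$ is annihilated by $R(S)$. Hence $\sum_jr(j+t)\zeta^j$ lies in the span of the Takenaka–Malmquist functions
$$\frac{\sqrt{1-z_i^2}}{1-z_i\zeta}\prod_{l<i}\frac{\zeta-z_l}{1-z_l\zeta},\qquad i=1,\dots,p-1.$$
These are orthonormal on the unit circle. The squared modulus of the $i$th function is at most $(1+|z_i|)/(1-|z_i|)=1/k_i$ there. Cauchy–Schwarz and integration in $t$ give
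$$\Sigma_*\le\Bigl(\sum_i k_i^{-1}\Bigr)\|r\|_{L^2}^2 .$$

By Lemma 3 and (7),
$$\frac{128p}{\pi^{2p+2}}\le F'(1)=\frac{\rho}{4^p}\Bigl(1-(w_*-1)\sum_ik_i^{-2}\Bigr)\prod_ik_i^2\le\frac{10}{4^p}\prod_ik_i^2 .$$
Hence $\prod_i k_i^{-1}\le(\pi/2)^p$. Each $k_i^{-1}$ is at least $1$, so $\sum_i k_i^{-1}\le p-2+\prod_i k_i^{-1}$. This proves Step 2.

For all $p\ge3$ we have $\frac54\,3^{1-p}\bigl(p-2+(\pi/2)^p\bigr)<0.7$. The two steps therefore force $r=0$. Then $u''=-\rho u$ on each cell, and $u=0$ because $u$ is piecewise polynomial. This completes the proof of Proposition 5. ∎

## 4. Proof of Theorem 1

In Sections 4.1–4.3, $\rho$ ranges over a compact set $J'\subset J$ on which (L) holds, and constants depend only on $p$, $\delta$ and $J'$. By Proposition 5, we may take $J'=J$ if $\delta\le\delta_p$ or $\delta=0$. Put
$$\Gamma=\min\{N,1/\sin\theta_*\}\ge1.$$

### 4.1 The fundamental solution and the initial boundary

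Let $Y_j=\sin(j\theta_*)/\sin\theta_*$ for $j\ge0$, understood as a limit if $\theta_*\in\{0,\pi\}$. Let $Y_j=0$ for $j<0$. Then $Y$ is a fundamental solution of
$$\mathcal T_0=S+S^{-1}-2\cos\theta_* .$$
For $j\ge0$,
$$|Y_j|\le\min\{j,1/\sin\theta_*\},\qquad Y_{j+1}-Y_j=\cos j\theta_*-\tfrac12s_*Y_j.$$
If $|y_j|\le Ce^{-c|j|}$, these relations and (6) show that the convolution $x=Y*y$ satisfies
$$|x_j|\le Ce^{cj}\quad(j\le p),\qquad|x_j|\le C\Gamma,\quad|x_{j+1}-x_j|\le C(1+\alpha\Gamma)\quad(j\le N).\tag{16}$$

By compactness, the Fourier coefficients of $1/Q(2-2\cos\theta)$ decay exponentially, uniformly in $\rho$. Their convolution with $Y$ is a fundamental solution $g$ of $\mathcal T$ that satisfies (16).

On the half-line, define
$$\mathcal B=\{u:(S^2-2\cos\theta_*\,S+1)R(S)c=0\}.$$
This space has dimension $p+1$, and its elements satisfy $\mathfrak a(u,B_j)=0$ for $j\ge0$. We parametrize $\mathcal B$ and $\mathcal D$ by their first $p+1$ and $p-1$ coefficients, respectively. Write $|u|$ for the Euclidean norm of these coefficients.

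The companion matrices of $R$ form a compact family with spectral radii less than $1$. So elements of $\mathcal D$ satisfy $|c_j|\le Ce^{-cj}|u|$. If $u\in\mathcal B$ and $|u|\le1$, extend its coefficient sequence by zero. Its image under $\mathcal T_0$ then decays exponentially for the same reason, and convolution with $Y$ recovers the sequence. So the coefficients of $u$ satisfy (16).

**Lemma 6.** *The following maps have uniformly bounded inverses:*
$$L_{\mathcal D}:u\mapsto\mathfrak a(u,\cdot)|_{\mathcal V_0}\ \text{ on }\mathcal D,\qquad L_{\mathcal B}:u\mapsto\bigl(u(0),\mathfrak a(u,\cdot)|_{\mathcal V}\bigr)\ \text{ on }\mathcal B .$$

*Proof.* Both maps are square matrices that depend continuously on $\rho\in J'$. So it suffices to prove injectivity. For $L_{\mathcal D}$ this is (L).

Suppose $u\in\mathcal B$ and $L_{\mathcal B}u=0$. Since $u$ grows at most linearly, $\mathfrak a(u,v)=0$ for every exponentially decaying spline $v$.

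Fix $i\ge-p$, and let $c_i(v)$ denote the $i$th coefficient of a spline $v$. The spline $\sum_jg_{i-j}B_j$ decays exponentially, and its $\mathfrak a$-product with $B_k$ equals $c_i(B_k)$ for all $k\ge0$. Since $L_{\mathcal D}$ is onto, we can add an element of $\mathcal D$ to it to obtain an exponentially decaying $\tilde u$ such that
$$\mathfrak a(\tilde u,v)=c_i(v)$$
for all splines $v$ of polynomial growth with $v(0)=0$. Taking $v=u$ gives $c_i(u)=\mathfrak a(u,\tilde u)=0$. ∎

### 4.2 The finite interval

Now $\mathfrak a$ is integrated over $(0,N)$.

**Proposition 7.** *There is $N_0$ such that the following holds for $N\ge N_0$ and $\rho\in J'$. Let $\ell$ be a linear functional on $\mathbb S_T$ with $|\ell(v)|\le\|v\|_\infty$. Then there is a unique $u\in\mathbb S_0$ with $\mathfrak a(u,\cdot)=\ell$ on $\mathbb S_T$, and*
$$\|u\|_\infty\le C\Gamma,\qquad\|u'\|_\infty\le C(1+\alpha\Gamma).$$

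*Proof.* The test space is the direct sum of $\mathcal V$, the span of $B_0,\dots,B_{N-p-1}$, and the reflected space $\{v(N-\cdot):v\in\mathcal V_0\}$.

Put $\ell_j=\ell(B_j)$ for $0\le j\le N-p-1$, and $\ell_j=0$ otherwise. Since $\|\sum\pm B_j\|_\infty\le1$, we have $\sum|\ell_j|\le1$. The spline $u^0=\sum_j(g*\ell)_jB_j$ satisfies the equations for these interior test functions. By (16),
$$\|u^0\|_{L^\infty(0,p)}\le C,\qquad\|u^0\|_\infty\le C\Gamma,\qquad\|(u^0)'\|_\infty\le C(1+\alpha\Gamma).$$
Elements of $\mathcal B$ of norm at most $1$ obey the same bounds.

We seek
$$u=u^0+u^++u^-(N-\cdot),\qquad u^+\in\mathcal B,\quad u^-\in\mathcal D.$$
Every such $u$ satisfies the interior equations. It remains to impose $u(0)=0$ and the equations at the two ends.

The functionals at the left end are bounded by $C\|u\|_{L^\infty(0,p)}$. By an inverse inequality, those at the right end are bounded by $C(\alpha\|u\|_\infty+\|u'\|_\infty)$. So the remaining $2p$ equations have the form
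$$\begin{pmatrix}L_{\mathcal B}&O(e^{-cN})\\O(1+\alpha\Gamma)&L_{\mathcal D}\end{pmatrix}\begin{pmatrix}u^+\\u^-\end{pmatrix}=\begin{pmatrix}O(1)\\O(1+\alpha\Gamma)\end{pmatrix}.$$
Eliminating $u^-$ perturbs $L_{\mathcal B}$ and its right-hand side by $O(Ne^{-cN})$. By Lemma 6, the system is solvable for $N\ge N_0$, with
$$|u^+|\le C,\qquad|u^-|\le C(1+\alpha\Gamma)\le C\Gamma.$$
This proves existence and the bounds. Uniqueness follows because $\dim\mathbb S_0=\dim\mathbb S_T$. ∎

### 4.3 Parts (a), (b) and (c)

Part (a) is contained in Proposition 7. By (6),
$$\Gamma\asymp\min\{N,(1+\rho)/\sqrt{\rho\sigma}\}.\tag{17}$$

For (c), normalize the supremum to $1$ and undo the scaling. Proposition 7 gives
$$\sqrt\mu\,\|u\|_\infty\le\frac{C\sqrt\rho\,\Gamma}{1+\rho},\qquad\|u'\|_\infty\le\frac{C(1+\alpha\Gamma)}{1+\rho}.$$
Now use (17) and $\alpha\le\sqrt\rho$.

For (b), put $\tilde K=K_N/(1+\rho)$. This matrix is banded with bounded entries. It has a column containing all the coefficients of $\mathcal T$, so $\|\tilde K\|\asymp1$.

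Apply Proposition 7 to the coefficient functionals of the basis $(\varphi_j)$. It shows that all entries of $\tilde K^{-1}$ are $O(\Gamma)$. Hence $\|\tilde K^{-1}\|\le CN\Gamma$.

For the lower bound, fix $0\ne\psi\in C_c^\infty(\frac14,\frac34)$ and let $c_j=\psi_je^{ij\theta_*}$, where $\psi_j=\psi(j/N)$. Then
$$(\mathcal T_0c)_j=e^{ij\theta_*}\bigl[\cos\theta_*(\psi_{j+1}-2\psi_j+\psi_{j-1})+i\sin\theta_*(\psi_{j+1}-\psi_{j-1})\bigr]=O\Bigl(\frac1{N\Gamma}\Bigr).$$
For large $N$, the matrix $\tilde K$ acts on this vector as $\mathcal T=Q(2-S-S^{-1})\mathcal T_0$, up to an index shift. So $\|\tilde Kc\|\le C\|c\|/(N\Gamma)$ in each of the three norms. Hence $\kappa(K_N)\asymp N\Gamma$, which is (b).

### 4.4 Parts (d) and (e)

If $\sigma<0$, Lemma 3 and (5) give $f>0$ on $[0,4]$. The Fejér–Riesz factor of $f$ has degree $p$. So the interior equations on the half-line have a $p$-dimensional space of exponentially decaying solutions. Since $\dim\mathcal V_0=p-1$, some nonzero solution $u$ satisfies $\mathfrak a(u,v)=0$ for all $v\in\mathcal V_0$.

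The trial function $u(N-\cdot)-u(N)\varphi_0$ has a coefficient vector whose norm is bounded below for large $N$. Its image under $K_N$ is $O(e^{-cN})$. This proves (d).

If $\delta_p<\delta<0$, then $J$ is a compact real interval, and $\det L_{\mathcal D}$ is analytic in a neighbourhood of $J$. By Proposition 5, it has no zero in $[0,\pi^2]$. So it has finitely many zeros in $J$. At every other $\rho\in J$ we may take $J'=\{\rho\}$, which proves (e). ∎

## 5. Proof of Theorem 2

**(a)** Let $\Lambda$ denote the supremum. For $0\le j\le N+p-2$, define $G_j\in X$ by
$$(G_j,\psi)=\mathcal A(W,\varphi_j\psi)\qquad\text{for all }\psi\in X.$$
Test with $V=\sum_j\varphi_jG_j/\|G_j\|_{L^2}$, omitting the terms with $G_j=0$. Since $\|V\|_\infty\le1$, this gives $\sum_j\|G_j\|_{L^2}\le\Lambda$.

Let $(\psi_k)$ be an $L^2$-orthonormal basis of $X$ consisting of discrete Dirichlet eigenfunctions, with eigenvalues $\mu_k>0$. Let $u_{jk}\in\mathbb S_0$ be the spline for which $a_{\mu_k}(u_{jk},\varphi_i)$ equals $1$ if $i=j$ and $0$ for the other test indices $i$. Since $\sigma\ge\rho_p$, Theorem 1 gives
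$$\|u_{jk}'\|_\infty+\sqrt{\mu_k}\,\|u_{jk}\|_\infty\le C\qquad\text{for all }j,k.$$
Moreover,
$$W(t)=\sum_j\sum_k(G_j,\psi_k)\,u_{jk}(t)\,\psi_k .$$
The triangle inequality in $j$ and Parseval's identity in $k$ give
$$\|\partial_tW(t)\|_{L^2}+\|\nabla W(t)\|_{L^2}\le C\sum_j\|G_j\|_{L^2}\le C\Lambda .$$

**(b)** For a function $y$ of time, define $\Pi_ty\in\mathbb S$ by
$$(\Pi_ty)(0)=y(0),\qquad\int_0^T(y-\Pi_ty)'v'\,dt=0\quad\text{for all }v\in\mathbb S.$$
We first show that
$$\|(y-\Pi_ty)^{(k)}\|_\infty\le Ch^{p+1-k}\|y^{(p+1)}\|_\infty\qquad(0\le k\le p).\tag{18}$$

The $L^2$-projection onto splines of a fixed degree is bounded in $L^\infty$, independently of the mesh [9]. Together with spline approximation and inverse inequalities [7], this gives (18) for $k\ge1$.

The error $y-\Pi_ty$ vanishes at $0$ and at $T$. If $p=1$, it vanishes at every knot. If $p\ge2$, integration by parts shows that it is orthogonal to every B-spline of degree $p-2$. In both cases it has a zero within distance $ph$ of each point, so the case $k=0$ follows from the case $k=1$. Pairing with unit vectors extends (18) to Hilbert-valued functions.

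Put $e=U_h-\Pi_x\Pi_tU\in X\otimes\mathbb S_0$ and $H=-\Delta U$. The weak form of the wave equation and the orthogonality properties of the two projections give, for $V\in X\otimes\mathbb S_T$,
$$\mathcal A(e,V)=\int_0^T\bigl[-(\partial_t\eta,\partial_tV)+(H-\Pi_tH,V)-\delta h^{2p}(\partial_t^p\Pi_tH,\partial_t^pV)\bigr]dt .$$

The first term equals $(\partial_t\eta(0),V(0))+\int_0^T(\partial_t^2\eta,V)\,dt$, so it is bounded by $C\varepsilon_x\|V\|_\infty$. By (18), the second is bounded by $Ch^{p+1}M\|V\|_\infty$.

In the third term, write $\Pi_tH=(\Pi_tH-H)+H$. By (18) and an inverse inequality, the first part contributes at most $Ch^{2p}\cdot hM\cdot h^{-p}\|V\|_\infty$. For the second part we integrate by parts once:
$$h^{2p}\Bigl|\int_0^T(\partial_t^pH,\partial_t^pV)\,dt\Bigr|\le h^{2p}\bigl(2\|\partial_t^pH\|_\infty+\|\partial_t^{p+1}H\|_1\bigr)\|\partial_t^{p-1}V\|_\infty\le Ch^{p+1}M\|V\|_\infty .$$

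Part (a) and $e(0)=0$ now give
$$\|e\|_\infty+\|\partial_te\|_\infty+\|\nabla e\|_\infty\le C(h^{p+1}M+\varepsilon_x).$$
Finally,
$$U-U_h=\eta+\Pi_x(U-\Pi_tU)-e.$$
We have $\|U\|_{W^{p+1,\infty}(0,T;H_0^1)}\le CM$, and $\Pi_x$ is a contraction on $H_0^1$. So (18) and Poincaré's inequality bound the middle term and its gradient by $Ch^{p+1}M$, and its time derivative by $Ch^pM$. Since $\|\eta\|_\infty+\|\partial_t\eta\|_\infty\le C\varepsilon_x$, the three estimates follow. ∎
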